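\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\EP}{\mathrm{EP}}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\AR}{\mathcal{AR}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\epsilon}
\newcommand{\lb}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\wh}{wh}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
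\theoremstyle{remark}
\newtheorem*{note}{Note}
\numberwithin{equation}{subsection}

\title[Root Numbers and $p$-adic Limits]{Root Number Equidistribution through
$p$-adic Limits of Orbital Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dalal and Gerbelli-Gauthier proved that, under explicit conditions on a fixed conductor, the root numbers of symplectic and conjugate symplectic cusp forms on $\GL_N$ equidistribute as the weight grows. We give a short proof, including Hecke weights, a rate of convergence, and the necessity of the conditions in the self-dual case. The hardest step of the original argument evaluates endoscopic transfers on the center. We obtain the vanishing needed there by counting orbits of a compact torus modulo powers of $p$. The size of the family is measured by an untwisted test function that selects the generic member of each packet.
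\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
How often is the sign in a functional equation equal to $+1$? For a classical newform the sign is read off from the Fricke involution, so the Eichler--Selberg trace formula gives a precise answer; see for example \cite{Mar18}. Certain paramodular newforms are treated in \cite{KWY18}.

Dalal and Gerbelli-Gauthier \cite{DGG24} took up the question for $\GL_N$, with the conductor fixed and the weight growing. The Fricke involution is then an outer automorphism, and their argument passes through the stabilized twisted trace formula. Our purpose is to prove their theorem with much less machinery.

\subsection{Results}

\subsubsection{Setup}
Let $F$ be totally real and $N=2n$. Two cases run in parallel:
\begin{itemize}
\item self-dual: $E=F$ and $G$ is the split group $\SO_{N+1}$,
\item conjugate self-dual: $E/F$ is a CM extension and $G$ is the quasisplit unitary group $U_N$.
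\end{itemize}
A conductor $\fn$ is a conjugation-invariant ideal of $\cO_E$. For a finite place $v$ of $F$, let $k_v$ be the exponent in $\fn$ of a prime of $E$ above $v$. At ramified places this is twice the number $v(\fn)$ of \cite{DGG24}. Call a finite place \emph{active} if $E=F$ or if it ramifies in $E$.

Let $\lb$ be the infinitesimal character of an irreducible algebraic representation of $G_\infty$. At each real place, $\lb$ is a list of $N$ distinct numbers, and $m(\lb)$ denotes the smallest gap within these lists. Let $\AR(\lb)$ be the set of (conjugate) symplectic cuspidal representations of $\GL_N(\A_E)$ with infinitesimal character $\lb$, and let $\AR(\lb,\fn)$ be the subset with conductor $\fn$. All members of $\AR(\lb)$ have the same archimedean root number $\eps_\lb$.

\subsubsection{Main Theorem}

\begin{thm}[cf.\ {\cite[Thm.~1.2.1]{DGG24}}]\label{intro}
Fix $N$ and $\fn$. If $k_v$ is odd or greater than $N$ at some active place, then for all $\lb$ with $\AR(\lb,\fn)\neq\emptyset$,
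\[
\frac1{|\AR(\lb,\fn)|}\sum_{\pi\in\AR(\lb,\fn)}\eps(1/2,\pi)=O(m(\lb)^{-1}).
\]
In the self-dual case, if there is no such place, the average is instead
\[
\eps_\lb(-1)^{\sum_v k_v/2}R_\fn+O(m(\lb)^{-1})
\]
for a constant $R_\fn>0$.

In the self-dual case, $\AR(\lb,\fn)$ is nonempty once $m(\lb)$ is large. The same holds in the conjugate self-dual case if $\fn$ is prime to $2$ and $k_v$ is large enough at one ramified place.
\end{thm}

Theorem \ref{main} is the version with Hecke weights, corresponding to \cite[Thms.~10.2.1, 10.3.2]{DGG24}. It needs no hypothesis at wildly ramified places and allows $N=2$ in both cases.

\subsection{Summary of Argument}

\subsubsection{A $\PGL_2$-model}
A regular element of depth $m$ in the unramified elliptic torus of $\PGL_2(\Q_p)$ fixes
\[
1+(p+1)(1+p+\dots+p^{m-1})
\]
vertices of the tree. As the element tends to $1$, this number diverges in $\mathbb R$ but converges in $\Q_p$. The reason is that distant vertices lie in torus orbits whose sizes are divisible by high powers of $p$. The same reason applies in any rank, to any rational-valued test function, and to twisted orbital integrals. We can therefore pass to the center in a transfer identity by taking a $p$-adic limit.

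\subsubsection{Full Argument}
There are four steps.

\noindent\underline{Step 1} (\S\ref{sec new}): Rankin--Selberg integrals identify oldvectors with symmetric polynomials. The twisted Fricke involution permutes the monomial basis up to the root number, so its trace is a count of self-complementary partitions.

\noindent\underline{Step 2} (\S\ref{sec padic}): The $p$-adic limit shows that, at positive level, the transfer of the Fricke coset vanishes on the center of $G_v$. This replaces the Shalika germs, descent of transfer factors, and case analysis of \cite[\S\S7--8]{DGG24}.

\noindent\underline{Step 3} (\S\ref{sec test}): The ordinary trace Paley--Wiener theorem gives a function on $G_v$ that detects generic representations of a given conductor. Its main term is positive by the ordinary Plancherel formula. This replaces the twisted Paley--Wiener argument and stable Fourier inversion of \cite[\S\S4.4, 9.1--9.2]{DGG24}.

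\noindent\underline{Step 4} (\S\ref{sec weight}): We apply the known weight asymptotics to the discrete spectrum of $G$. Large gaps in $\lb$ exclude non-generic parameters, and positivity bounds the endoscopic ones. This replaces the induction over shapes in \cite[\S\S5--6]{DGG24}.

\subsubsection{Relation to Earlier Work}
No result of \cite{DGG24} is used, but we owe to it the strategy of detecting root numbers by a twisted Fricke operator (see also \cite{Tom24}). The trace formula in Step 1 and the linear combination in Proposition \ref{Eprop} are theirs. So are the two reasons for vanishing in Step 2, namely a nonzero diagonal entry and scaling by a non-norm. The polynomial model comes from \cite{JPSS81,Ree91}.

Our $p$-adic limit is the constant term of the germ expansion, which was computed by Rogawski \cite{Rog81} and applied to transfer by Kottwitz \cite{Kot88}. Counting modulo powers of $p$ is a substitute for that theory, and we know of no reference for it. Twisted orbital integrals over alternating or Hermitian forms also occur as main terms in \cite{CC09,TW24}. Counts at fixed conductor by Plancherel measure appear in \cite{Bin17}, and removing endoscopic parameters by means of smaller groups is familiar from \cite{CR15,Tai17}.

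\subsection{Conditionality}
Like \cite{DGG24}, we use the endoscopic classifications \cite{Art13,Mok15} and inherit whatever hypotheses they carry; see \cite{AGIKMS24}. The other deep input is the estimate of Shin--Templier and Dalal, which is also the source of the error terms in \cite{DGG24}. Both are stated in \S\ref{sec background}.

\subsection{Notation}
\begin{itemize}
\item $E_v=E\otimes_FF_v$, and $x\mapsto\bar x$ is conjugation (trivial if $E=F$). For matrices, $g^*=\bar g^T$.
\item $\psi$ is a nontrivial character of $\A_F/F$ composed with $\tr_{E/F}$.
\item $G_v=G(F_v)$. The center $Z$ of $G$ is trivial or $U_1$, and $\Xi$ is the finite group of roots of unity in $Z(F)$.
\item $\dim\lb$ and $\om_\lb$ are the dimension and central character of the algebraic representation attached to $\lb$.
\item $S_0$ is the set of finite places that divide $\fn$ or ramify in $E$.
\item If $G_v$ is unramified, $K_v$ is a hyperspecial subgroup, of volume $1$.
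\item $S$ is a finite set of finite places disjoint from $S_0$, and $q_S=\prod_{v\in S}q_v$ is the product of the residue cardinalities.
\item $\mathcal H_S^{\le\kappa}$ is the span of the indicators of $K_S$-double cosets whose cocharacters have norm at most $\kappa$, as in \cite{ST16}.
\item Haar measures on $p$-adic groups give rational volume to compact open subgroups.
\end{itemize}

\section{Background}\label{sec background}

\subsection{Local Packets}
Fix a finite place $v$. We view a parameter $\ph$ of $G_v$ as an $N$-dimensional (conjugate) symplectic Weil--Deligne representation over $E_v$, using standard base change for $U_N$. At a split place this means a pair $(\rho,\rho^\vee)$. Let $c(\ph)$ be the Artin exponent (that of $\rho$ at a split place), and put $\eps(\ph)=\eps(1/2,\ph,\psi_v)$. Since $\det\ph$ is trivial on $F_v^\times$ and $\psi_v$ is conjugation-invariant, $\eps(\ph)=\pm1$. If $E_v/F_v$ and $\ph$ are unramified, then $\eps(\ph)=1$.

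Odd unitary groups, whose parameters are conjugate orthogonal, appear once in \S\ref{sec weight}. Apart from statements about $\eps$, this subsection, \S\ref{sec global}, and Lemma \ref{PW} apply to them too.

A \emph{standard module} is a representation induced from Langlands data. These include the irreducible tempered representations and form a basis of the Grothendieck group. Fix a Whittaker datum, and let $\wh(\sigma)$ be the dimension of the space of Whittaker functionals on $\sigma$. This number is additive in $\sigma$ and preserved by parabolic induction \cite{Rod73,CS80}.

\begin{thm}[{\cite[\S\S1.5, 2.4, 8.3]{Art13}, \cite[\S\S2.5, 3.4, 9.2]{Mok15}, \cite{Ato17}}]\label{packets}
The standard modules of $G_v$, and of its Levi subgroups $M$, are partitioned into finite packets $\Pi_\ph$ such that:
\begin{enumerate}
\item Tempered (resp.\ discrete) parameters correspond to tempered (resp.\ discrete series) representations.
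\item If $\ph_M$ is a parameter of $M$ with image $\ph$, then in the Grothendieck group each $\Ind\sigma$ with $\sigma\in\Pi_{\ph_M}$ is a sum of members of $\Pi_\ph$. Each member occurs exactly once overall.
\item $\sum_{\sigma\in\Pi_\ph}\wh(\sigma)=1$.
\item The members of $\Pi_\ph$ share a central character $\om_\ph$. For $U_N$ it is given by $\om_\ph(x/\bar x)=\det\ph(x)$.
\end{enumerate}
\end{thm}

For $f\in C_c^\infty(G_v)$, write
\[
f(\ph)=\sum_{\sigma\in\Pi_\ph}\tr\sigma(f).
\]
If $f$ is bi-$K_v$-invariant, this is the Satake transform for unramified $\ph$ and is zero otherwise.

A \emph{component} is the set of parameters of $G_v$ obtained from the unramified twists of one discrete parameter of a Levi subgroup. Every parameter lies in a component. We use three standard facts.
\begin{itemize}
\item On a component, $f(\ph)$ is a regular function of the twisting character, by (2). It is thus determined by its values at tempered $\ph$.
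\item On a component, $c(\ph)$, $\om_\ph|_\Xi$, and $\eps(\ph)$ are constant. For the last, a summand $\rho\oplus\bar\rho^\vee$ contributes $\det\rho(-1)$.
\item Only finitely many components have $c(\ph)$ below a given bound. Only finitely many have packets with nonzero vectors fixed by a given compact open subgroup \cite[VIII.1.2]{Wal03}.
\end{itemize}

\subsection{Twisted Transfer}\label{sec transfer}
Let $v$ be active. Put $\iota(g)=(g^*)^{-1}$ and $\theta(g)=w\iota(g)w^{-1}$, where $w$ is antidiagonal with alternating entries $\pm1$. Thus $w^*=w^{-1}=-w$.

We identify $g\rtimes\theta$ with the matrix $Q=gw$, thought of as a sesquilinear form. Twisted conjugation becomes $g\cdot Q=gQg^*$, and the norm $g\theta(g)$ becomes $-Q(Q^*)^{-1}$.

For tempered $\ph$, let $\pi_\ph$ be the corresponding representation of $\GL_N(E_v)$, realized in its $\psi_v$-Whittaker model. Its Whittaker-normalized extension lets $\theta$ act by $W\mapsto W\circ\theta$. Since $-1$ acts trivially, $Q$ then acts by $\pi_\ph(Q)I$, where
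\[
(IW)(g)=W(w\iota(g)).
\]

\begin{thm}[{\cite[\S2.1, Thm.~2.2.1]{Art13}, \cite[\S3.1, Thm.~3.2.1]{Mok15}}]\label{transfer}
Each $\tilde f\in C_c^\infty(\GL_N(E_v))$ has a transfer $f\in C_c^\infty(G_v)$ with the following properties.
\begin{enumerate}
\item $f(\ph)=\tr(\pi_\ph(\tilde f)I)$ for tempered $\ph$.
\item Let $\gamma\in G_v$ be strongly regular. Up to a constant independent of $\gamma$, the stable orbital integral of $f$ at $\gamma$ is the sum of the integrals of $\tilde f$ over the orbits of those $Q$ whose norm has the same eigenvalues as $\gamma$. For $\SO_{N+1}$, the eigenvalue $1$ is omitted.
\end{enumerate}
\end{thm}

No transfer factor appears in (2), because it is constant for these two endoscopic data; see the formulas of \cite{Wal10}, and \cite[\S5.6]{KS12} for base change.

\subsection{Global Input}\label{sec global}
Let $\Pi_\lb$ be the discrete series packet of $G_\infty$ attached to $\lb$. For a test function $f$ on $G(\A_F^\infty)$, set
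\[
D_\lb(f)=\frac1{|\Pi_\lb|}\sum_{\sigma:\,\sigma_\infty\in\Pi_\lb}m_{\mathrm{disc}}(\sigma)\tr\sigma^\infty(f),
\qquad
\Lambda_\lb(f)=\sum_{z\in Z(F)}\om_\lb(z)^{-1}f(z),
\]
where $m_{\mathrm{disc}}$ is the multiplicity in the discrete automorphic spectrum.

Suppose $m(\lb)>1$. An Arthur parameter with infinitesimal character $\lb$ has no summand $\pi[d]$ with $d>1$, since that would produce two entries differing by $1$. By \cite[Lemme~4.9]{Clo90}, its archimedean part is then the discrete parameter of $\Pi_\lb$. The multiplicity formula therefore gives:

\begin{thm}[{\cite[Thm.~1.5.2]{Art13}, \cite[Thm.~2.5.2]{Mok15}}]\label{mult}
If $m(\lb)>1$, the part of the discrete spectrum with infinitesimal character $\lb$ is a direct sum indexed by isobaric sums $\pi_1\boxplus\dots\boxplus\pi_r$ with that infinitesimal character. Here the $\pi_i$ are distinct, cuspidal, and (conjugate) symplectic; for odd unitary groups they are conjugate orthogonal. Each summand is a multiplicity-free sum of tensor products of members of the local packets. When $r=1$, all such tensor products occur.
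\end{thm}

\begin{thm}[{\cite[Thm.~9.19]{ST16}, \cite[Thm.~9.1.1, Prop.~8.3.5]{Dal22}}]\label{ST}
There are constants $A,B,c_G>0$ with the following property. Fix $f_{S_0}\in C_c^\infty(G_{S_0})$. For $f_S\in\mathcal H_S^{\le\kappa}$ and $f=f_{S_0}f_S\prod_{v\notin S_0\cup S}\1_{K_v}$,
\[
D_\lb(f)=c_G\dim\lb\,\Bigl(\Lambda_\lb(f)+O\bigl(m(\lb)^{-1}q_S^{A+B\kappa}\|f_S\|_\infty\bigr)\Bigr).
\]
\end{thm}

The implied constant depends only on $G$ and $f_{S_0}$, provided that $S$ avoids a finite exceptional set depending on $G$. If $S$ meets that set, we move the exceptional places into $S_0$, and the constant may also depend on $\kappa$. This convention applies to all constants below. From now on we omit the factors $\1_{K_v}$.

\section{Oldvectors and Root Numbers}\label{sec new}
In this section and the next, we fix an active place and drop it from the notation. So $F$ is $p$-adic, and $E$ is $F$ or a ramified quadratic extension. Let $\cO,\fp,\varpi,q$ be the ring of integers, maximal ideal, uniformizer, and residue cardinality of $E$.

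\subsection{The Fricke Coset}
For $k\geq1$, let $K_1(k)\subset\GL_N(\cO)$ be the subgroup with last row congruent to $(0,\dots,0,1)$ modulo $\fp^k$. Put $J=\diag(\varpi^k,\dots,\varpi^k,1)$ and
\[
\tilde f_k=\vol(K_1(k))^{-1}\1_{K_1(k)J^{-1}}.
\]
In blocks of sizes $N-1$ and $1$, the support is
\begin{equation}\label{support}
K_1(k)J^{-1}=\begin{pmatrix}\varpi^{-k}\GL_{N-1}(\cO)&\cO^{N-1}\\ \cO^{N-1}&1+\fp^k\end{pmatrix}.
\end{equation}
We have $J^{-1}\iota(K_1(k))J=K_1(k)$. Hence $\tr(\pi_\ph(\tilde f_k)I)$ is the trace of $\pi_\ph(J^{-1})I$ on the $K_1(k)$-fixed vectors.

\subsection{The Twisted Trace}

\begin{prop}\label{trace}
For tempered $\ph$, the trace $\tr(\pi_\ph(\tilde f_k)I)$ is the coefficient of $X^k$ in
\[
\eps(\ph)X^{c(\ph)}(1-X^2)^{-n}.
\]
\end{prop}

\begin{proof}
Write $\pi=\pi_\ph$, $c=c(\ph)$, and $V=\pi^{K_1(k)}$. By \cite{JPSS81} and \cite[Thm.~1]{Ree91}, $V=0$ for $k<c$, and otherwise
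\begin{equation}\label{dimension}
\dim V=\binom{k-c+N-1}{N-1}.
\end{equation}
We may assume $k\ge c$.

\noindent\underline{Polynomials.}
Choose $b\in E^\times$ with $\bar b=\pm b$ such that $\psi'=\psi(b\,\cdot)$ has conductor $\cO$. This is possible in the ramified case because $\varpi-\bar\varpi$ generates the different. The central character $\om$ of $\pi$ is trivial on $F^\times$, so $\om(b)=\pm1$. With $t=\diag(b^{N-1},\dots,b,1)$, the functions $W'(g)=W(tg)$ form the $\psi'$-Whittaker model.

For $W$ fixed by $\GL_{N-1}(\cO)$ and $x_i=q^{-s_i}$, define
\[
P_W(x)=\prod_{i=1}^{N-1}L(\tfrac12+s_i,\pi)^{-1}
\sum_{\nu_1\geq\dots\geq\nu_{N-1}}W'\begin{pmatrix}\varpi^\nu&\\&1\end{pmatrix}\delta^{-1/2}(\varpi^\nu)\,\mathrm s_\nu(x).
\]
Here $\delta$ is the modulus character of the Borel subgroup of $\GL_{N-1}$, and $\mathrm s_\nu$ is the Schur function. The sum is the Rankin--Selberg integral at $s=1/2$ against the spherical Whittaker function with Satake parameter $x$.

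We recall the following from \cite[\S\S3--4]{JPSS81} (see also \cite{Jac12}). The function $P_W$ is a symmetric Laurent polynomial, and $W\mapsto P_W$ is injective. Moreover, let $\widetilde P_W$ be formed in the same way from $\pi^\vee$ and $g\mapsto W'(w_0g^{-T})$, where $w_0$ is the antidiagonal permutation matrix. Then
\begin{equation}\label{FE}
\widetilde P_W(x^{-1})=\eps(1/2,\pi,\psi')^{N-1}(x_1\cdots x_{N-1})^{c}P_W(x).
\end{equation}

\noindent\underline{The involution.}
Since $\theta(t)=\bar b^{1-N}\bar t$, we have
\[
(IW)'(g)=W(\theta(t)w\iota(g))=\om(b)W'(w_0d\,\iota(g))
\]
for a diagonal matrix $d$ of signs. For $g=\diag(\varpi^\nu,1)$, the right side equals $\om(b)W'(w_0g^{-T})$, because $W'$ is invariant under $\pm\GL_{N-1}(\cO)$. Also $L(s,\pi^\vee)=L(s,\pi)$. Hence $P_{IW}=\om(b)\widetilde P_W$.

Applying $\pi(J^{-1})$ multiplies the polynomial by $(x_1\cdots x_{N-1})^k$. Finally, $\eps(1/2,\pi,\psi')=\om(b)\eps(\ph)$ is a sign and $N-1$ is odd. So \eqref{FE} shows that $\pi(J^{-1})I$ acts by
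\begin{equation}\label{involution}
P(x)\longmapsto\eps(\ph)\,(x_1\cdots x_{N-1})^{k-c}P(x^{-1}).
\end{equation}

\noindent\underline{The trace.}
Let $W\in V$. Invariance under integral upper unipotent matrices kills the terms with $\nu_{N-1}<0$, so $P_W$ is a polynomial. Its image under \eqref{involution} is a polynomial for the same reason. Thus $P_W$ has degree at most $k-c$ in each variable. By \eqref{dimension} and injectivity, every symmetric polynomial with this degree bound occurs.

The monomial symmetric polynomials indexed by $k-c\geq\nu_1\geq\dots\geq\nu_{N-1}\geq0$ therefore give a basis of $V$. Up to the factor $\eps(\ph)$, the map \eqref{involution} permutes them by $\nu_i\mapsto k-c-\nu_{N-i}$. A fixed point has $2\nu_n=k-c$, so there are none if $k-c$ is odd. If $k-c=2j$, a fixed point is a choice of $j\geq\nu_{n+1}\geq\dots\geq\nu_{N-1}\geq0$. There are $\binom{j+n-1}{n-1}$ of these, which is the coefficient of $X^{2j}$ in $(1-X^2)^{-n}$.
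\end{proof}

\section{Transfers at the Center through $p$-adic Limits}\label{sec padic}

\subsection{Setup}

\subsubsection{A Compact Torus}
Let $E'/E$ be unramified of degree $N$. It has a nontrivial involution $x\mapsto\bar x$ extending that of $E$, whose fixed field $F'$ is unramified over $F$. Put $T=\{x\in E':x\bar x=1\}$, and call an element of $T$ \emph{regular} if it generates $E'$ over $E$. Regular elements are dense.

Fix an $E$-basis of $E'$. This embeds $E'^\times$ in $\GL_N(E)$. For $a\in E'^\times$, let $Q_a$ be the Gram matrix of the form $\tr_{E'/E}(ax\bar y)$. Then
\[
Q_a=aQ_1,\qquad Q_a^*=Q_{\bar a},\qquad x\cdot Q_a=Q_{ax\bar x}\quad(x\in E'^\times),
\]
and the norm of $Q_a$ is $\gamma=-a/\bar a\in T$.

Suppose $\gamma$ is regular. Any form with norm $\gamma$ is preserved by $\gamma$, so it equals $Q_{au}$ for some $u\in F'^\times$. Any equivalence between two such forms commutes with $\gamma$, so it lies in $E'^\times$. These forms therefore fall into two orbits, indexed by $u\in F'^\times/N_{E'/F'}(E'^\times)$, and each has stabilizer $T$.

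The group $T$ is also a maximal torus of the quasisplit group $G$. There are embeddings $j_1,\dots,j_l:T\to G$, with $l\geq1$, such that the $j_i(\gamma)$ represent the conjugacy classes in the stable class of any regular $\gamma$. They restrict to the identity on $Z$. Theorem \ref{transfer}(2) now reads
\begin{equation}\label{matching}
\sum_{i=1}^l\int_G f(gj_i(\gamma)g^{-1})\,dg=c_0\sum_u\int_{\GL_N(E)}\tilde f(g\cdot Q_{au})\,dg,
\end{equation}
with $c_0\in\C$ independent of $a$.

\subsubsection{Euler--Poincar\'e Measures}
Let $H$ be a connected reductive group over $F$ with a compact maximal torus. We use two facts from \cite[Thms.~1, 2]{Kot88} and \cite{Ser71}.
\begin{itemize}
\item There is a $\Q$-valued $f_\EP\in C_c^\infty(H)$ such that $\int_Hf_\EP(h\gamma h^{-1})\,dh=1$ for all strongly regular $\gamma$ with compact centralizer.
\item The measure $d^\EP h=f_\EP(1)\,dh$ is nonzero and has sign $(-1)^{\mathrm{rank}_F H}$. On inner forms, the measures $|d^\EP h|$ are the same multiple of the measures defined by corresponding invariant volume forms.
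\end{itemize}

\subsection{The Limit Formula}
We treat two actions of a group $\cG$ on a space $Y$ together. Each comes with a sequence $y_m\to y$ of points fixed by $T$.
\begin{enumerate}
\item[(i)] $\cG=Y$ is a connected reductive group with maximal torus $T$, acting by conjugation. The $y_m\in T$ are strongly regular and $y$ is central.
\item[(ii)] $\cG=Y=\GL_N(E)$ acts on forms, $y_m=Q_{a_m}$, and $y=Q_a$. Here $a_m\to a$ in $E'^\times$, the $-a_m/\bar a_m$ are regular, and $-a/\bar a\in Z$.
\end{enumerate}
Let $H$ be the stabilizer of $y$. In (ii) it is a symplectic or unitary group with maximal torus $T$. In both cases, the orbits of $y$ and of the $y_m$ are closed.

\begin{prop}\label{limit}
Let $f\in C_c^\infty(Y)$ be $\Q$-valued. Then, with the limit taken in $\Q_p$,
\[
\lim_{m\to\infty}\int_\cG f(g\cdot y_m)\,dg=\int_{\cG/H}f(g\cdot y)\,\frac{dg}{d^\EP h}.
\]
\end{prop}

\begin{proof}
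Let $U\subset\cG$ be a compact open subgroup fixing $f$. The $m$th integral is the finite sum
\begin{equation}\label{cosets}
\sum_{g\in U\backslash\cG/T}\vol(UgT)f(g\cdot y_m),\qquad \vol(UgT)=\vol(U)\,[T:T\cap g^{-1}Ug].
\end{equation}

\noindent\underline{Convergence.}
Fix $r\geq1$. We claim that only finitely many double cosets contribute to \eqref{cosets} for some $m$ and have index not divisible by $p^r$.

Choose an open subgroup $T_1\cong\Z_p^d$ of $T$ and a strongly regular $t\in T_1^{p^r}$. A finite-index subgroup of $T$ whose index is not divisible by $p^r$ contains $T_1^{p^r}$. So $gtg^{-1}\in U$ for the cosets in question. The conjugacy class of $t$ is closed, so these $g$ lie in $\mathcal C\cdot\cG_t$, where $\mathcal C$ is compact and $\cG_t$ is the centralizer of $t$.

In (i), $\cG_t=T$ and the claim follows. In (ii), $\cG_t=E'^\times$, so write $g=g_0x$ with $g_0\in\mathcal C$ and $x\in E'^\times$. The condition $f(g_0\cdot Q_{a_mx\bar x})\neq0$ bounds $|x|$ above and below, uniformly in $m$. The claim follows again.

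Since $f$ takes finitely many values, the terms of \eqref{cosets} tend to zero $p$-adically, uniformly in $m$. Each term is eventually constant in $m$. Hence the limit exists and equals the convergent $p$-adic series $\sum_g\vol(UgT)f(g\cdot y)$.

\noindent\underline{Evaluation.}
For a compact open subgroup $U'\subset H$, put
\[
\mathrm v(H)=\sum_{h\in U'\backslash H/T}\vol_H(U'hT)\in\Q_p.
\]
This converges by the argument for (i). It is independent of $U'$, since shrinking $U'$ splits each double coset into finitely many.

Now group the series by double cosets $UgH$, and put $U_g=H\cap g^{-1}Ug$. The set $UgH$ is the disjoint union of the $UghT$ for $h\in U_g\backslash H/T$, and
\[
\vol(UghT)=\frac{\vol(U)}{\vol_H(U_g)}\vol_H(U_ghT).
\]
The limit is therefore
\[
\mathrm v(H)\sum_{g\in U\backslash\cG/H}\frac{\vol(U)}{\vol_H(U_g)}f(g\cdot y)
=\mathrm v(H)\int_{\cG/H}f(g\cdot y)\,\frac{dg}{dh}.
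\]
Apply this in case (i) to the group $H$, the point $y=1$, and the function $f_\EP$. It gives $1=\mathrm v(H)f_\EP(1)$, which completes the proof.
\end{proof}

\subsection{Application to the Fricke Coset}

\begin{prop}\label{vanishing}
For $k\geq1$, any transfer $f_k$ of $\tilde f_k$ vanishes on $Z$.
\end{prop}

\begin{proof}
Write $z\in Z$ as $-a/\bar a$ with $a\in E'^\times$. If $E\neq F$, take $a\in E^\times$ by Hilbert 90. Choose $a_m\to a$ as in (ii), and set
\[
\Phi=\sum_u\int_{\GL_N(E)/H_u}\tilde f_k(g\cdot Q_{au})\,\frac{dg}{d^\EP h},
\]
where $H_u$ is the stabilizer of $Q_{au}$.

Let $\ell:\C\to\Q$ be any $\Q$-linear map. The integrals in \eqref{matching} are finite sums with rational coefficients, and $\tilde f_k$ is $\Q$-valued. So we may apply $\ell$ to \eqref{matching} at $a_m$ and use Proposition \ref{limit} on both sides. This gives
\[
l\,\mathrm v(G)\,\ell(f_k(z))=\ell(c_0)\,\Phi.
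\]
Since $\mathrm v(G)\neq0$ and $\ell$ is arbitrary, it suffices to show $\Phi=0$.

\noindent\underline{Self-dual case.}
Here $\bar a=-a$, so the forms $g\cdot Q_{au}$ are alternating. By \eqref{support}, every matrix in the support of $\tilde f_k$ has a nonzero diagonal entry. Hence $\Phi=0$.

\noindent\underline{Conjugate self-dual case.}
Let $\eta$ be the quadratic character of $E/F$. We have $Q_{au}=aQ_u$, where $Q_u$ is Hermitian and $\det Q_u=N_{F'/F}(u)\det Q_1$. As $\eta\circ N_{F'/F}$ is the quadratic character of $E'/F'$, the two $Q_u$ represent the two classes of nondegenerate Hermitian forms.

Their unitary groups are inner forms of ranks $n$ and $n-1$. So, up to one common constant, the two measures $dg/d^\EP h$ are the restrictions of $\eta(\det Q)|\det Q|_F^{-N}dQ$, where $dQ$ is additive Haar measure on Hermitian matrices. Since $|\det Q|$ is constant on \eqref{support}, $\Phi$ is a multiple of
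\[
\int_{Q=Q^*}\tilde f_k(aQ)\,\eta(\det Q)\,dQ.
\]
Write $Q=\left(\begin{smallmatrix}Q_0&y\\y^*&s\end{smallmatrix}\right)$ with $Q_0$ Hermitian. By \eqref{support}, the domain is a product:
\[
Q_0\in a^{-1}\varpi^{-k}\GL_{N-1}(\cO),\qquad y\in a^{-1}\cO^{N-1},\qquad s\in F\cap a^{-1}(1+\fp^k).
\]
We have $\det Q=\det Q_0\cdot(s-y^*Q_0^{-1}y)$, and $y^*Q_0^{-1}y\in F\cap a^{-1}\fp^k$. Translating $s$ by this element preserves the domain and splits off the factor $\int\eta(\det Q_0)\,dQ_0$.

Since $E/F$ is ramified, some unit $e$ of $F$ has $\eta(e)=-1$. The substitution $Q_0\mapsto eQ_0$ preserves domain and measure, and multiplies this factor by $\eta(e)^{N-1}=-1$. So it is zero.
\end{proof}

\section{Test Functions}\label{sec test}
We return to global notation.

\subsection{Unweighted Counts}

\begin{lem}\label{PW}
Let $\alpha$ be a function on the parameters of $G_v$ that is constant on components and vanishes when $c(\ph)$ is large. Then there is $f\in C_c^\infty(G_v)$ such that
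\[
\tr\sigma(f)=\alpha(\ph)\wh(\sigma)\qquad\text{for all }\ph\text{ and all }\sigma\in\Pi_\ph.
\]
In particular, $f(\ph)=\alpha(\ph)$.
\end{lem}

\begin{proof}
The right side defines a linear form on the Grothendieck group. By the trace Paley--Wiener theorem \cite{BDK86}, such a form is a trace if it is supported on finitely many Bernstein components and is regular in the unramified character $\chi$ on each family $\Ind_M^G(\tau\otimes\chi)$.

The first condition holds because $\alpha$ is supported on finitely many components. For the second, we may assume $\tau$ is tempered, by expanding in standard modules and inducing in stages. Then $\Ind(\tau\otimes\chi)$ is a sum of members of a single packet $\Pi_{\ph_\chi}$, and $\ph_\chi$ stays in one component. The form takes the value $\alpha(\ph_\chi)\wh(\tau)$, which is constant in $\chi$.

The last assertion follows from Theorem \ref{packets}(3).
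\end{proof}

For $v\in S_0$, let $C_v$ be such a function for $\alpha=\1_{c(\ph)=k_v}$. Put $C_\fn=\prod_{v\in S_0}C_v$.

\subsection{Counts Weighted by Root Numbers}

\begin{prop}\label{Eprop}
For each $v\in S_0$ there is $\mathcal E_v\in C_c^\infty(G_v)$ with $\mathcal E_v(\ph)=\eps(\ph)\1_{c(\ph)=k_v}$ for all $\ph$, such that:
\begin{enumerate}
\item if $v$ is active and $k_v$ is odd or greater than $N$, then $\mathcal E_v$ vanishes on $Z(F_v)$;
\item if $E=F$ and $k_v\leq N$ is even, then $\mathcal E_v(1)=(-1)^{k_v/2}\binom n{k_v/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
If $v$ is not active, use Lemma \ref{PW}. Suppose $v$ is active. For $k\ge1$ let $f_k$ be a transfer of $\tilde f_k$, and for $k<0$ let $f_k=0$. Choose $f_0$ with $f_0(\ph)=\eps(\ph)\1_{c(\ph)=0}$, taking $\1_{K_v}$ if $E=F$ and using Lemma \ref{PW} otherwise. Proposition \ref{trace} gives
\[
\sum_kf_k(\ph)X^k=\eps(\ph)X^{c(\ph)}(1-X^2)^{-n}
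\]
for tempered $\ph$, and so for all $\ph$ by regularity on components. Multiplying by $(1-X^2)^n$ shows that
\[
\mathcal E_v=\sum_{j=0}^n(-1)^j\binom nj f_{k_v-2j}
\]
has the required traces. By Proposition \ref{vanishing}, only a term with $k_v=2j$ can be nonzero on the center. This proves (1) and (2).
\end{proof}

Put $\mathcal E_\fn=\prod_{v\in S_0}\mathcal E_v$.

\section{Weight Asymptotics}\label{sec weight}

\subsection{The Cuspidal Contribution}
For $\pi\in\AR(\lb)$, write $f(\pi)$ for the sum of the traces of $f$ over the tensor product of the local packets of $\pi$ at the finite places.

\begin{prop}\label{count}
In the setting of Theorem \ref{ST}, and after enlarging $A$ and $B$, we have for $m(\lb)>1$
\[
\sum_{\pi\in\AR(\lb)}f(\pi)=c_G\dim\lb\,\Bigl(\Lambda_\lb(f)+O\bigl(m(\lb)^{-1}q_S^{A+B\kappa}\|f_S\|_\infty\bigr)\Bigr).
\]
\end{prop}

\begin{proof}
By Theorem \ref{mult}, the left side is the contribution to $D_\lb(f)$ of the parameters with $r=1$. We must bound the others.

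\noindent\underline{An upper bound.}
Let $G'$ be a split odd orthogonal or quasisplit unitary group, and suppose $m(\lb')>1$. We claim that $G'$ has $O(\dim\lb')$ cuspidal parameters with infinitesimal character $\lb'$ and conductor dividing a fixed ideal.

For $U_1$ this is finiteness of ray class groups. Otherwise, take the test function from Lemma \ref{PW} with $\alpha=\1_{c(\ph)\leq k}$, for $k$ large, at the finitely many places involved, and $\1_{K_v}$ elsewhere. Its trace on every member of every packet is nonnegative, and each parameter being counted contributes $1$ to $D_{\lb'}$. The claim follows from Theorem \ref{ST}.

\noindent\underline{One parameter.}
Let $U$ be a compact open subgroup under which $f_{S_0}$ is bi-invariant. At each $v\in S_0$, only finitely many components have fixed vectors at this level, and the total dimension of these vectors in a packet is constant on each component. Hence $\pi_1\boxplus\dots\boxplus\pi_r$ contributes only if the conductors of all $\pi_i$ divide a fixed ideal. The representations that occur are unitary, so the contribution is
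\[
O(\|f_S\|_1)=O(q_S^{A+B\kappa}\|f_S\|_\infty).
\]

\noindent\underline{The number of parameters.}
There are boundedly many ways to divide the entries of $\lb$ into infinitesimal characters $\lb_i$ for the $\pi_i$. Each $\pi_i$ is a cuspidal parameter of a smaller group $G'$. If its rank is odd, we first twist it by a fixed conjugate symplectic Hecke character, which does not change the differences between entries of $\lb_i$. By the upper bound, each division accounts for $O(\prod_i\dim\lb_i)$ parameters.

Up to a constant, Weyl's formula expresses $\dim\lb$ as a product of differences of entries, each at least $m(\lb)$. If $r\geq2$, then $\prod_i\dim\lb_i$ uses a proper subset of these factors. So there are $O(m(\lb)^{-1}\dim\lb)$ contributing parameters with $r\geq2$, as required.
\end{proof}

\subsection{Positivity of the Main Term}

\begin{dfn}
Following \cite[Def.~10.1.2]{DGG24}, call $f_S\in\mathcal H_S^{\le\kappa}$ a \emph{full weighting} if
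\[
\sum_{z\in Z_S/(Z_S\cap K_S)}f_S(z)\chi(z)>0
\]
for every unitary character $\chi$ of this lattice. Let $b(f_S)>0$ be the minimum over $\chi$. In the self-dual case, $b(f_S)=f_S(1)$.
\end{dfn}

\begin{dfn}
Call $\lb$ \emph{admissible} for $\fn$ if there are parameters $\ph_v$, for $v\in S_0$, such that $c(\ph_v)=k_v$ and $\om_\lb\prod_v\om_{\ph_v}$ is trivial on $\Xi$.
\end{dfn}

If $\AR(\lb,\fn)$ contains some $\pi$, then $\lb$ is admissible. Indeed, $\pi$ descends to an automorphic representation of $G$, whose central character is trivial on $\Xi$.

\begin{prop}\label{positive}
If $\lb$ is admissible and $f_S$ is a full weighting, then $\Lambda_\lb(C_\fn f_S)\gg_\fn b(f_S)$.
\end{prop}

\begin{proof}
Let $\Omega$ be the set of generic tempered representations of $G_{S_0}$ whose parameters have exponents $k_v$. The Plancherel formula \cite{Wal03} gives, for central $z$,
\[
C_\fn(z)=\int_\Omega\om_\sigma(z)^{-1}\,d\mu^\pl(\sigma).
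\]
At a split place, $\Omega$ and $\mu^\pl$ are invariant under unitary unramified twists. So $C_\fn(z)=0$ unless $z$ is a unit at $S_0$. If $\Gamma\subset Z(F)$ is the group of elements that are units outside $S$, then
\[
\Lambda_\lb(C_\fn f_S)=\int_\Omega\sum_{z\in\Gamma}(\om_\lb\om_\sigma)(z)^{-1}f_S(z)\,d\mu^\pl(\sigma).
\]
By Kronecker's theorem, the kernel of $\Gamma\to Z_S/(Z_S\cap K_S)$ is $\Xi$. The inner sum is thus finite, and it vanishes unless $\om_\lb\om_\sigma$ is trivial on $\Xi$. In that case, it is $|\Xi|$ times the average of the sums defining $b(f_S)$ over the characters $\chi$ extending $(\om_\lb\om_\sigma)^{-1}$. Therefore
\[
\Lambda_\lb(C_\fn f_S)\geq b(f_S)\,\mu^\pl(\Omega_\lb),\qquad
\Omega_\lb=\{\sigma\in\Omega:(\om_\lb\om_\sigma)|_\Xi=1\}.
\]

There are finitely many possible sets $\Omega_\lb$, so it remains to show that $\mu^\pl(\Omega_\lb)>0$. Take $\ph_v$ as in the definition of admissibility. The component of $\ph_v$ comes from a discrete series packet of a Levi subgroup; let $\tau_v$ be its generic member. For almost all unitary unramified $\chi_v$, the representation $\bigotimes_v\Ind(\tau_v\otimes\chi_v)$ is irreducible and has positive Plancherel density \cite{Wal03}. It is generic and its parameters lie in the components of the $\ph_v$, so it belongs to $\Omega_\lb$.
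\end{proof}

\subsection{Existence of Parameters}
It remains to give criteria for admissibility. In the conjugate self-dual case, let $e_v$ be the ramification index and $d_v$ the discriminant exponent of $E_v/F_v$. Put $r_v=\max(2d_v-1,0)$, and let $U_v^j$ be the $j$th unit group of $E_v$.

\begin{lem}\label{exist}
In each of the following situations, $\lb$ is admissible for $\fn$.
\begin{enumerate}
\item $E=F$.
\item $E\neq F$, and each wildly ramified $v$ has $k_v\leq n$ or $k_v\geq2r_v$. In addition, some place has $k_v>2r_v$ and $k_v\geq r_v+j+e_v$, where $j\geq0$ is a multiple of $e_v$ such that $\Xi\cap\{x/\bar x:x\in U_v^j\}=1$.
\item $E\neq F$, $N\geq4$, $\om_\lb|_\Xi=1$, and each wildly ramified $v$ has $k_v\leq n$ or $k_v\geq2d_v+2$.
\end{enumerate}
\end{lem}

\begin{proof}
We may always pad a parameter with a trivial representation of even dimension. Copies of the two-dimensional Steinberg parameter give each exponent up to $n$, with trivial determinant.

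(1) It suffices to show that $\PGL_2(F_v)$ has a tempered representation of each exponent $c$. Let $M_c$ be the Plancherel mass of these representations, and let $q=q_v$. Each has $\max(k-c+1,0)$ independent vectors fixed by $\Gamma_0(\fp_v^k)$ \cite{Cas73}, a subgroup of index $(q+1)q^{k-1}$ for $k\ge1$. The Plancherel formula gives
\[
\sum_cM_cX^c=(1-X)^2\,\frac{1+X}{1-qX}.
\]
The coefficients are $1$, $q-1$, $q^2-q-1$, and then $(q-1)(q^2-1)q^{c-3}$. All are positive.

(2) Conjugate symplectic characters are the extensions to $E_v^\times$ of the quadratic character of $E_v/F_v$. For $i\geq1$ we have $F_v^\times\cap U_v^i=1+\fp_v^{\lceil i/e_v\rceil}$. So there is such a character $\chi_0$ of exponent $r_v$. Twisting by characters of $E_v^\times/F_v^\times$ gives every exponent that is a multiple of $e_v$ and exceeds $\max(r_v,1)$.

Every $k\geq\max(2r_v,2)$ is therefore the exponent of some $\chi_1\oplus\chi_2$. We take $c(\chi_2)=r_v$, except that $c(\chi_2)=r_v+1$ when $v$ is ramified and $k>2r_v$ is even. Since $r_v\le1$ away from wild places, a parameter of exponent $k_v$ now exists at every $v$.

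At the distinguished place, this construction has $c(\chi_1)>j$. We may thus multiply $\chi_1$ by $x\mapsto\xi(x/\bar x)$, for any character $\xi$ of $Z(F_v)$ trivial on the image of $U_v^j$, without changing the exponent. The restriction $\xi|_\Xi$ is arbitrary, so the condition on central characters can be met.

(3) We find parameters with trivial determinant. Restrict to $E_v$ a parameter $\ph$ of $\PGL_2(F_v)$ of exponent $c$. If $v$ is unramified, the exponent is still $c$. If $v$ is ramified, with quadratic character $\eta$, the exponent is $c(\ph)+c(\ph\otimes\eta)-2d_v$. This equals $2c-2d_v$ for $c>2d_v$, so we obtain each even exponent from $2d_v+2$ on. At a tame place, $\chi_0\oplus\chi_0^{-1}$ has exponent $2$. Adding a Steinberg parameter gives the odd exponents.
\end{proof}

\begin{note}
Part (3) covers the ``$0$-valid'' conductors of \cite[Def.~10.3.1]{DGG24}. Part (2) covers the ``valid'' ones, unless validity rests only on ramified places with $k_v\le2r_v$. Some exception is necessary. For instance, $\fn=(\sqrt{-7})$ is valid for $E=\Q(\sqrt{-7})$. But a parameter of exponent $1$ at a ramified place is an unramified quadratic twist of the Steinberg parameter plus unramified pairs $\chi\oplus\chi^{-1}$. Its determinant is trivial, so $\AR(\lb,\fn)$ is empty when $\om_\lb(-1)=-1$. The theorem below applies whenever the family is nonempty, so no case is lost.
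\end{note}

\section{Final Result}

\subsection{Weighted Equidistribution}
For $f_S\in\mathcal H_S^{\le\kappa}$ and $\pi\in\AR(\lb,\fn)$, let $w(\pi)$ be the Satake transform of $f_S$ at the parameter of $\pi_S$. The weights in \cite{DGG24} are of this form: take $f_S$ to be the transfer of their twisted spherical function, which changes $\kappa$ by a bounded factor.

\begin{thm}\label{main}
Fix $N$ and $\fn$. Let $\lb$ be admissible for $\fn$, as it is whenever $\AR(\lb,\fn)\neq\emptyset$. Let $f_S\in\mathcal H_S^{\le\kappa}$ be a full weighting, and put
\[
\Delta=m(\lb)^{-1}q_S^{A+B\kappa}\,\frac{\|f_S\|_\infty}{b(f_S)}.
\]
If $\Delta$ is small enough in terms of $G$ and $\fn$, then the quotient
\[
\frac{\sum_{\pi\in\AR(\lb,\fn)}w(\pi)\eps(1/2,\pi)}{\sum_{\pi\in\AR(\lb,\fn)}w(\pi)}
\]
has nonzero denominator, and:
\begin{enumerate}
\item if $k_v$ is odd or greater than $N$ at some active place, the quotient is $O_\fn(\Delta)$;
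\item if $E=F$ and there is no such place, the quotient is
\[
\eps_\lb(-1)^{\sum_vk_v/2}R_\fn+O_\fn(\Delta),\qquad R_\fn=\frac1{C_\fn(1)}\prod_{v\mid\fn}\binom n{k_v/2}>0.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Since $b(f_S)\leq f_S(1)\leq\|f_S\|_\infty$, small $\Delta$ forces $m(\lb)>1$. Apply Proposition \ref{count} to $C_\fn f_S$ and to $\mathcal E_\fn f_S$:
\begin{align*}
\sum_{\pi\in\AR(\lb,\fn)}w(\pi)&=c_G\dim\lb\,\bigl(\Lambda_\lb(C_\fn f_S)+O(b(f_S)\Delta)\bigr),\\
\sum_{\pi\in\AR(\lb,\fn)}w(\pi)\eps(1/2,\pi)&=\eps_\lb\,c_G\dim\lb\,\bigl(\Lambda_\lb(\mathcal E_\fn f_S)+O(b(f_S)\Delta)\bigr).
\end{align*}
By Proposition \ref{positive}, $\Lambda_\lb(C_\fn f_S)\gg b(f_S)$, so the first main term dominates its error.

In case (1), Proposition \ref{Eprop} makes every term of $\Lambda_\lb(\mathcal E_\fn f_S)$ vanish. In case (2), the center is trivial, so the two values of $\Lambda_\lb$ are $C_\fn(1)f_S(1)$ and $f_S(1)\prod_v(-1)^{k_v/2}\binom n{k_v/2}$. Dividing gives the result.
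\end{proof}

\begin{note}
The bound in \cite[Thms.~10.2.1, 10.3.2]{DGG24} is printed as $O(m(\lb)^{-C}q_S^{A+B\kappa})$ with $C>1$. The argument there gives $C\geq1$, and the exponent $1$ is sharp for $N=2$ and $F=\Q$ by \cite{Mar18}. The dependence on $\|f_S\|_\infty/b(f_S)$ and the exceptional set after Theorem \ref{ST} are not displayed there. Both come from the estimate of \cite{ST16,Dal22} on which the two proofs rely.
\end{note}

\subsection{Proof of Theorem \ref{intro}}
Take $S=\emptyset$ in Theorem \ref{main}, so that $w=1$ and $\Delta=m(\lb)^{-1}$. This gives both estimates for large $m(\lb)$, and they are trivial for bounded $m(\lb)$.

It also shows that $\AR(\lb,\fn)\neq\emptyset$ for admissible $\lb$ with $m(\lb)$ large. In the self-dual case, every $\lb$ is admissible by Lemma \ref{exist}(1). In the conjugate self-dual case, use Lemma \ref{exist}(2). Its condition at wild places holds when $\fn$ is prime to $2$, and a suitable $j$ exists at any place because $\Xi$ is finite. \qed

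\end{document}
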